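\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\1}{\mathbf 1}
\newcommand{\pos}[1]{[#1]_+}
\newcommand{\dd}{\overline d}
\newcommand{\cmin}{c_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks[1]
\title{Asymptotically Optimal Graphical Two-Choice Allocation\\
in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Balls arrive on uniformly random edges of a graph, and each must be assigned
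at once and permanently to an end of its edge. Let $\OPT$ be the smallest
bound on the expected maximum-minus-minimum load gap that an online strategy
can maintain at all times. On general regular graphs, the known efficient
strategies are within a polylogarithmic factor of $\OPT$. We give a strategy
whose expected gap is at most $(1+O(1/\sqrt{\log n}))\OPT$ at every time, on
every connected regular graph with $n$ vertices. It spends time
quasi-polynomial in $n$ on each ball, regardless of how many balls have
arrived. The value of $\OPT$ can be computed to the same accuracy in
quasi-polynomial time. The guarantee also holds for all trees with
degree-proportional capacities, and an additive version holds for every
connected graph. The proof decomposes strategies over dyadic time scales. In
these coordinates, polylogarithmically many rounds of multiplicative weights
reach the online optimum, and each round needs only linear programs and
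simulation of the earlier rounds.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph whose $n$ vertices are bins. Balls arrive one at
a time, each with a uniformly random edge, and a strategy sends each ball to
one end of its edge without knowing the later edges. Write $\OPT$ for the
least value that a strategy can achieve for the supremum over time of the
expected gap between the largest and smallest loads. Bansal and
Feldheim~\cite{BF22} asked how good a balance is attainable on a given graph.
We answer this question algorithmically: up to a factor $1+o(1)$, on every
regular graph, the optimal gap can be both computed and attained in
quasi-polynomial time.

Two-choice allocation on the complete graph was analyzed by Azar, Broder,
Karlin and Upfal~\cite{ABKU99} and, for arbitrarily many balls, by
Berenbrink, Czumaj, Steger and V\"ocking~\cite{BCSV06}. The graphical model
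is due to Kenthapadi and Panigrahy~\cite{KP06}. The greedy rule has
logarithmic gap on expanders~\cite{PTW15} but polynomial gap on
cycles~\cite{Oke26a}. For a $d$-regular graph with edge connectivity $\kappa$,
Bansal and Feldheim proved
\begin{equation}\label{eq:bf-lower}
 \OPT=\Omega(d/\kappa+\log n)
\end{equation}
and designed a strategy with gap $O((d/\kappa)\log^4n\log\log n)$. The work
closest to ours is that of Okechukwu~\cite{Oke26b}, who lowered this to
$O((d/\kappa)\log^3n\log\log n)$ and obtained $O(\log^2n)$ on cycles and
trees. That paper also bounds $\OPT$ from below by a stochastic cut workload,
and asks whether the workload determines $\OPT$ up to a constant. Bansal,
Prabhu, Singla and Sundaram~\cite{BPSS26} treat every base graph, but for the
ratio of the maximum load to its offline optimum, which does not measure the
gap.

These results compare a particular strategy with a particular lower bound.
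We compare a strategy directly with the best online strategy. On every
connected regular graph it satisfies
\begin{equation}\label{eq:intro}
 \sup_{t\ge0}\E[\text{gap at time }t]
 \le\left(1+O\!\left(\frac1{\sqrt{\log n}}\right)\right)\OPT ,
\end{equation}
and it uses $\exp(\log^{O(1)}n)$ operations per ball.
Theorem~\ref{thm:main} gives an additive bound on every connected graph, and
Corollary~\ref{cor:regular} deduces~\eqref{eq:intro} for regular graphs and
for trees. To our knowledge, not even a constant ratio on all regular graphs
was previously available in subexponential time.

General methods do not give such a result. Dynamic programming ranges over
exponentially many load vectors. The sparse sampling of Kearns, Mansour and
Ng~\cite{KMN02} avoids the state space, but its cost is exponential in the
planning horizon, and imbalances on a cycle persist for polynomially many
steps. For online stochastic matching, approximating the best online policy
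within some constant factor is PSPACE-hard~\cite{PPSW21}.

Our proof replaces the long horizon by a short iteration. We write a strategy
as a sum of pieces, one for each dyadic time scale and each time. The pieces
can be chosen independently from simple polytopes. Any such choice has loads
and flows within polylogarithmic factors of the permitted ones, and some
choice reproduces an optimal strategy. Multiplicative weights therefore
converges in polylogarithmically many rounds. In each round, a piece solves a
linear program whose objective is a conditional expectation under the earlier
rounds. We estimate it by simulation, so the depth of the recursion is the
number of rounds. A further difficulty is that $\OPT$ controls only a first
moment, so the pieces of an optimal strategy need not be bounded.
Lemma~\ref{lem:budget} handles this by letting the size of each piece grow
with its past gains.

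Several ingredients have precedents. Multiplicative weights with a linear
oracle goes back to Plotkin, Shmoys and Tardos~\cite{PST95}.
Sherman~\cite{She13} showed that a polylogarithmic preconditioner turns
undirected maximum flow into polylogarithmically many first-order steps; our
time decomposition plays that role for a flow that must be chosen online.
First-order methods evaluated by nested sampling appear in multistage
stochastic optimization~\cite{CCG25,ZJ25}. Tying the size of a decision to
accumulated gains is an idea from parameter-free learning~\cite{CO18}. The
feedback in Section~\ref{sec:plans} is modeled on the self-balancing
walk~\cite{ALS21}, and the final rounding uses optimal online vector
balancing~\cite{KRR24,AA26}.

The exponent in the running time is large, and we have not tried to reduce
it. The theorem yields no closed formula for $\OPT$. As in~\cite{Oke26b}, the
guarantee concerns each deterministic time.

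\section{Model and plans}\label{sec:model}

\subsection{Requests, capacities, and conventions}

We use the setting of~\cite{Oke26b}. The graph $G=(V,E)$ is simple and
connected, with $n$ vertices, $M$ edges, average degree $\dd=2M/n$ and edge
connectivity $\kappa$. The requests $e_1,e_2,\ldots$ are independent uniform
edges. Vertex $v$ has capacity $c_v=\deg(v)/\dd$, so the capacities sum to $n$
and equal one on a regular graph. For $x\in\R^V$ put
\[
 H(x)=\max_v\frac{x_v}{c_v}-\min_v\frac{x_v}{c_v},\qquad
 \|x\|_c=\max_v\frac{|x_v|}{c_v},\qquad x(S)=\sum_{v\in S}x_v .
\]
If $L_t$ is the load vector after $t$ balls, with $L_0=0$, then
\[
 \OPT=\inf\ \sup_{t\ge0}\E H(L_t),
\]
where the infimum runs over all randomized online strategies, with no limit
on computation.

Let $\Delta=\dd/\kappa$ and $\cmin=\min_vc_v$. Then
$1\le1/\cmin\le\Delta\le n$. The function $H$ is a seminorm with $H(c)=0$. If
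$x(V)=0$, then $\|x\|_c\le H(x)\le2\|x\|_c$. Also
$\|x\|_c\le\Delta\|x\|_\infty$.

We assume that $n$ exceeds an absolute constant. The letter $C$ and the symbol
$\lesssim$ refer to absolute constants. Let $J$ be the least multiple of $30$
with $2^J\ge n^{100}$, and set
\begin{equation}\label{eq:parameters}
 T=2^J,\qquad R=J^{30},\qquad \delta=J^{-5},\qquad \gamma=\frac1{2000J}.
\end{equation}
Until Section~\ref{sec:integral} there are exactly $T$ requests. An event is
\emph{rare} if its probability is at most $J^CT^{-100}$. Running times count
arithmetic operations, comparisons, random draws and evaluations of $\exp$
and $\log$. Every linear program that we solve has rational data.

Orient each edge arbitrarily, and for $e=(u,v)$ put
\[
 b_e=\frac{\1_u-\1_v}2,\qquad \xi_e=\frac{\1_u+\1_v}2-\frac cn .
\]
An \emph{action} $a_t\in[-1,1]$ gives the fraction $(1+a_t)/2$ of ball $t$ to
$u$ and the rest to $v$. The centered load vector is then
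\begin{equation}\label{eq:state}
 X_t=\sum_{s\le t}(\xi_{e_s}+a_sb_{e_s}).
\end{equation}
A \emph{fractional rule} chooses $a_t\in[-1,1]$ from $e_1,\ldots,e_t$. We have
$\E\xi_{e_t}=0$, and each summand in~\eqref{eq:state} has $H$ at most
$\Delta$. Intermediate constructions will use~\eqref{eq:state} with arbitrary
real $a_t$.

\subsection{Plans and their actions}\label{sec:plans}

A strategy can use an edge only when that edge is requested. It is more
convenient to prescribe a flow on all edges and let a linear feedback correct
the resulting sampling error. Put
\[
 Bw=\frac1M\sum_ew(e)b_e\quad(w\in\R^E),\qquad
 \Lambda=\frac1M\sum_eb_eb_e^{\mathsf T}.
\]
A sequence is \emph{predictable} if its term $t$ is a function of
$e_1,\ldots,e_{t-1}$. A \emph{plan} is a predictable sequence
$w_t\in\R^E$. Its actions are defined by $Q_0=0$ and
\begin{equation}\label{eq:feedback}
 u_t(e)=w_t(e)-\gamma\ip{b_e}{Q_{t-1}},\qquad a_t=u_t(e_t),\qquad
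 Q_t=Q_{t-1}+a_tb_{e_t}-Bw_t .
\end{equation}
For a fixed request sequence, $a_t$ and $Q_t$ are linear in the plan. Moreover
\begin{equation}\label{eq:XY}
 X_t=Y_t+\xi_{e_t}+Q_t,\qquad\text{where}\quad
 Y_t=\sum_{s<t}\xi_{e_s}+\sum_{s\le t}Bw_s .
\end{equation}

\begin{lemma}\label{lem:tracking}
Let $A>0$.
\begin{enumerate}
\item[(i)] If $u_t\in\R^E$ is predictable and $\|u_t\|_\infty\le A$ for all
$t$, then some plan has actions $u_t(e_t)$. Outside a rare event it satisfies
$\|Q_t\|_\infty\le A/(2\gamma)$ and $\|w_t\|_\infty\le3A/2$ for all $t$.
\item[(ii)] If a plan has $\|w_t\|_\infty\le A$ for all $t$, then outside a
rare event $\|Q_t\|_\infty\le A/\gamma$ and $|a_t|\le2A$ for all $t$. The
bound $\|Q_t\|_2\le2AT$ always holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The feedback smooths the error by a heat kernel, which makes its total
variance finite. Since $Bw_t=Bu_t+\gamma\Lambda Q_{t-1}$, the
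recursion~\eqref{eq:feedback} is equivalent to
\begin{equation}\label{eq:heat}
 Q_t=(I-\gamma\Lambda)Q_{t-1}+u_t(e_t)b_{e_t}-Bu_t .
\end{equation}
For (i), define $Q$ by~\eqref{eq:heat} and put
$w_t(e)=u_t(e)+\gamma\ip{b_e}{Q_{t-1}}$. The matrix $I-\gamma\Lambda$ is
symmetric and stochastic, so $h_r=(I-\gamma\Lambda)^r\1_v$ is a probability
vector. We have
\[
 Q_t(v)=\sum_{s\le t}\ip{h_{t-s}}{u_s(e_s)b_{e_s}-Bu_s}.
\]
The terms are martingale differences bounded by $A$. Their conditional
variances sum to at most $A^2\sum_{r\ge0}\ip{h_r}{\Lambda h_r}\le A^2/\gamma$,
because an eigenvalue $\lambda\in(0,1/2]$ of $\Lambda$ contributes
$\lambda/(1-(1-\gamma\lambda)^2)\le1/\gamma$. Freedman's
inequality~\cite{Fre75} gives
\[
 \Pr\{|Q_t(v)|>A/(2\gamma)\}\le2e^{-1/(10\gamma)}\le2T^{-200}.
\]
A union bound and $|\ip{b_e}{Q}|\le\|Q\|_\infty$ prove (i).

For (ii), replace $u_t$ by zero from the first time at which
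$\|u_t\|_\infty>2A$, and apply (i) to this sequence. Outside a rare event its
error process stays below $A/\gamma$. The first formula
in~\eqref{eq:feedback} then shows that the replacement never occurs. Finally,
$Q_t=(I-\gamma b_{e_t}b_{e_t}^{\mathsf T})Q_{t-1}+w_t(e_t)b_{e_t}-Bw_t$, and
the matrix here is a Euclidean contraction. This gives the last bound.
\end{proof}

\section{Decomposition over time scales}\label{sec:scales}

\subsection{Pieces of a plan}

A bounded change of a plan can move the loads by a polynomial amount, because
its effects accumulate over time. We now choose coordinates in which this
does not happen.

An \emph{index} is a pair $i=(j,s)$ with $0\le j\le J$ and $1\le s\le T$. A
\emph{family} $y$ consists of \emph{pieces} $y_{j,s}\in\R^E$, each a function
of $e_1,\ldots,e_{s-1}$. All sequences are zero at nonpositive times. The plan
of a family and its \emph{stored vectors} are
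\begin{equation}\label{eq:synthesis}
 w_t=y_{J,t}+\frac12\sum_{j<J}\bigl(y_{j,t}-y_{j,t-2^j}\bigr),\qquad
 x_{j,s}=\sum_{s-2^j\le r<s}\xi_{e_r}+2^jBy_{j,s}.
\end{equation}
Thus $x_{j,s}$ is the part of the fluctuation in a window of length $2^j$ that
the flow $y_{j,s}$ leaves in the bins.

\begin{lemma}\label{lem:pieces}
Every plan $w$ is the plan of the family
$y_{j,s}=2^{-j}\sum_{s-2^j<r\le s}w_r$, and for this family
$x_{j,s}=Y_s-Y_{s-2^j}$. The plan of an arbitrary family satisfies
\begin{equation}\label{eq:piece-bounds}
 \|w_t\|_\infty\le(J+1)\max_i\|y_i\|_\infty,\qquad
 \|Y_t\|_c\le\sum_{j=0}^J2^{-j}\sum_{t-2^j<s\le t}\|x_{j,s}\|_c .
\end{equation}
\end{lemma}

\begin{proof}
We telescope first over scales and then over time. Window averages satisfy
$y_{j,t}-y_{j+1,t}=(y_{j,t}-y_{j,t-2^j})/2$ and $y_{0,t}=w_t$. This proves the
first assertion, and the formula for $x_{j,s}$ follows from~\eqref{eq:XY}.

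The same identity applies to the sequence $\xi_{e_{t-1}}$. For an arbitrary
family it gives
\[
 Y_t-Y_{t-1}=2^{-J}x_{J,t}+\sum_{j<J}2^{-j-1}\bigl(x_{j,t}-x_{j,t-2^j}\bigr).
\]
Summing over time yields
$Y_t=2^{-J}\sum_{s\le t}x_{J,s}+\sum_{j<J}2^{-j-1}\sum_{t-2^j<s\le t}x_{j,s}$.
The bound on $w_t$ is immediate from~\eqref{eq:synthesis}.
\end{proof}

\subsection{A reference family}

Let $\theta=1/(4J+4)$. For each index $i$, let $y_i^0$ minimize $\|x_i\|_c$
subject to $\|y_i\|_\infty\le\theta$, and let $x_i^0$ be the resulting stored
vector. This is a linear program, which we solve by a fixed deterministic
method.

\begin{lemma}\label{lem:reference}
Outside a rare event, $\max_i\|x_i^0\|_c\lesssim\Delta J^2$.
\end{lemma}

\begin{proof}
We check the cut conditions for the required flow. Let $i=(j,s)$, and let
$\zeta$ be the sum of the vectors $\xi_{e_r}$ in~\eqref{eq:synthesis}. By
Hoffman's circulation theorem~\cite{Hof60}, $\|x_i^0\|_c\le\tau$ provided that
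\[
 |\zeta(S)|\le m_S:=\tau c(S)+\frac{2^j\theta|\partial S|}{n\dd}
 \qquad(\varnothing\ne S\subsetneq V).
\]
The variable $\zeta(S)$ is a sum of independent centered terms bounded by one,
with total variance at most $\sigma^2=2^jc(S)/n$. The inequality of arithmetic
and geometric means gives $m_S^2\ge4\sigma^2\tau\theta|\partial S|/\dd$. Also
$m_S\ge\tau c(S)\ge\tau|\partial S|/\dd$. Bernstein's inequality therefore
bounds the probability that $S$ fails by
\[
 2\exp\bigl(-\min\{m_S^2/(4\sigma^2),\,3m_S/4\}\bigr)
 \le2e^{-\tau\theta|\partial S|/\dd}.
\]
For each integer $l\ge1$, at most $(2n)^{2l}$ sets have
$|\partial S|\le l\kappa$. This is Karger's cut count~\cite{Kar00}, in the form
proved in~\cite[Proposition~6.2]{Oke26b}. Summing a geometric series gives
$\Pr\{\|x_i^0\|_c>\tau\}\le4(2n)^4e^{-\tau\theta/\Delta}$. Take
$\tau=C\Delta J^2$ and a union bound over $i$.
\end{proof}

We search for families of the form $y^0+z$. For $i=(j,s)$ define a seminorm
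and a polytope in $\R^E$ by
\[
 N_i(z)=2^j\|Bz\|_c,\qquad
 \mathcal K_i=\{z:\|z\|_\infty\le2,\ N_i(z)\le T^{4/5}\}.
\]
A family $z$ is \emph{admissible} if $z_i\in\mathcal K_i$ always holds. Write
$a_t(z)$ and $X_t(z)$ for the actions and states of the plan of $y^0+z$. For a
fixed request sequence, they are affine in $z$.

If $\max_i\|z_i\|_\infty\le2$, then the plan is bounded by $3J$. The
deterministic bound in Lemma~\ref{lem:tracking} then gives
\begin{equation}\label{eq:crude}
 |a_t(z)|\le T^2,\qquad H(X_t(z))\le T^2 .
\end{equation}
Hence rare events contribute negligibly to all expectations below. For an
admissible family, \eqref{eq:XY} and
Lemmas~\ref{lem:tracking}--\ref{lem:reference} show that outside a rare event,
for all $t$,
\begin{equation}\label{eq:width}
 |a_t(z)|\le6J,\qquad
 H(X_t(z))\le C\Delta J^3
   +2\sum_{j=0}^J2^{-j}\sum_{t-2^j<s\le t}N_{j,s}(z_{j,s}).
\end{equation}
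The plan of $y^0$ is bounded by $1/4$. Outside a rare event we therefore have
\begin{equation}\label{eq:reference}
 |a_t(0)|\le1/2,\qquad H(X_t(0))\lesssim\Delta J^3 .
\end{equation}

\subsection{An optimal strategy in these coordinates}

To place an optimal strategy in the polytopes $\mathcal K_i$, we need a crude
bound on its largest gap.

\begin{lemma}\label{lem:tail}
Suppose that $\OPT\le\Delta J^4$. Some deterministic fractional rule satisfies
$\max_{t\le T}\E H(X_t)\le(1+1/n)\OPT$ and, outside a rare event,
$\max_{t\le T}H(X_t)\le n^2T^{3/4}$.
\end{lemma}

\begin{proof}
The total cost of an exactly optimal rule is concentrated, and a large gap
takes many steps to build. Choose a deterministic fractional rule minimizing
\[
 \max_{t\le T}\E H(X_t)+\frac1{nT}\sum_{t\le T}\E H(X_t).
\]
Averaging an integral strategy over its private randomness gives such a rule
and does not increase $\E H(X_t)$. Thus the minimum is at most $(1+1/n)\OPT$.
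The rules form a finite-dimensional cube, on which each $\E H(X_t)$ is convex.
By the minimax theorem, our rule also minimizes $\sum_t\omega_t\E H(X_t)$ for
some weights $\omega_t\ge1/(nT)$ with $\sum_t\omega_t=1+1/n$. The two minima
are equal.

Let $V_t(x)$ be the least expected value of $\sum_{r>t}\omega_rH(X_r)$ when
$X_t=x$. Every request history has positive probability, so our rule continues
optimally after each of them. Hence
\[
 S_t=\sum_{r\le t}\omega_rH(X_r)+V_t(X_t)
\]
is a martingale, with $S_0\le2\Delta J^4$. Using the same actions from two
states shows that $\omega_tH+V_t$ is $2$-Lipschitz for the seminorm $H$. Given
the past, any two possible values of $X_t$ are within $2\Delta$ in that
seminorm. The increments of $S_t$ are therefore at most $4\Delta$ in absolute
value. By Azuma's inequality, outside a rare event,
\[
 \sum_{t\le T}H(X_t)\le nT\,S_T\lesssim n\Delta T^{3/2}\sqrt J .
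\]
If $H(X_t)=h$, then $H(X_r)\ge h/2$ for at least $h/(2\Delta)$ times
$r\le t$. Thus $h^2\lesssim n\Delta^2T^{3/2}\sqrt J$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:comparator}
Put $v_*=\min\{\OPT,\Delta J^4\}$. There is an admissible family $z^*$ such
that, for all $t$ and $i$,
\[
 \E H(X_t(z^*))\le v_*+C\Delta/J^2,\qquad
 \E N_i(z_i^*)\lesssim\Delta J^4,
\]
and $\max_t|a_t(z^*)|\le1-4\delta$ outside a rare event.
\end{proposition}

\begin{proof}
We mix an optimal rule with the reference family to leave a little capacity
unused. If $\OPT>\Delta J^4$, then $z^*=0$ works by~\eqref{eq:reference}.
Otherwise take the rule of Lemma~\ref{lem:tail}, with states $X_t^*$. Let
$u_t(e)$ be its action when $e_t=e$. Lemma~\ref{lem:tracking}(i) gives a plan
with these actions. Let $y^*$ be its family of window averages. Outside a rare
event, $\|y_i^*\|_\infty\le3/2$ and $\|Y_s^*\|_c\le H(X_s^*)+C\Delta J$. By
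Lemmas~\ref{lem:pieces} and~\ref{lem:reference}, outside a rare event we also
have
\begin{equation}\label{eq:comparator-size}
 N_{j,s}(y^*_{j,s}-y^0_{j,s})\le H(X_s^*)+H(X^*_{s-2^j})+C\Delta J^2
 \le T^{4/5}
\end{equation}
for all indices.

Define $z_i^*=(1-8\delta)(y_i^*-y_i^0)$ when this vector lies in
$\mathcal K_i$, and $z_i^*=0$ otherwise. This family is admissible, and outside
a rare event the second case never occurs. Its actions and states are then
the mixtures, with weights $1-8\delta$ and $8\delta$, of those of the optimal
rule and the reference family. By~\eqref{eq:reference}, the actions are at
most $1-4\delta$ in absolute value, and the expected gap is at most
$(1+1/n)\OPT+C\delta\Delta J^3$. The bound on $\E N_i(z_i^*)$ follows from the
first inequality in~\eqref{eq:comparator-size}.
\end{proof}

\section{Responses with a storage budget}\label{sec:budget}

Fix an index $i$ and omit it from the notation. In round $k=1,\ldots,R$, the
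piece receives a random vector $\widehat G^k\in\R^E$ with
$\|\widehat G^k\|_1\le T^{15}$. It must choose $z^k\in\mathcal K$ so that
$\ip{\widehat G^k}{z^k}$ is large. Maximizing over all of $\mathcal K$ could
make $N(z^k)$ polynomially large. A fixed polylogarithmic bound on $N(z^k)$
could exclude $z^*$, for which we know only a first moment. We therefore use a
random bound $\rho^k$, starting at $\rho^0=1$, and let gains pay for increasing
it.

Put $\beta=\Delta J^{10}$. A \emph{price} is a power of two in
$[T^{-3},T^{20}]$. Round $k$ has three steps.
\begin{enumerate}
\item For each price $\pi$, let $z_\pi^k$ solve the linear program
\[
 \varphi_\pi^k=\max\bigl\{\ip{\widehat G^k}{z}:
   z\in\mathcal K,\ N(z)\le\rho^{k-1}+\ip{\widehat G^k}{z}/\pi\bigr\}.
\]
Zero is feasible, so $0\le\varphi_\pi^k\le2T^{15}$. Obtain a number
$\psi_\pi^k\in[0,2T^{15}]$ that estimates $\E\varphi_\pi^k$.
\item Choose nonnegative numbers $\vartheta_\pi^k$ with sum one. Go through
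the prices in increasing order, and give each as much of the remaining weight
as is allowed by its budget
\[
 \sum_{l\le k}\vartheta_\pi^l\psi_\pi^l\le\beta\pi .
\]
The budget of the largest price is never reached.
\item Put $z^k=\sum_\pi\vartheta_\pi^kz_\pi^k$ and
$\rho^k=\rho^{k-1}+\sum_\pi\vartheta_\pi^k\varphi_\pi^k/\pi$.
\end{enumerate}
The numbers $\psi_\pi^k$ and $\vartheta_\pi^k$ are not random. Thus $z^k$ is a
function of $\widehat G^1,\ldots,\widehat G^k$.

\begin{lemma}\label{lem:budget}
Suppose that $|\psi_\pi^k-\E\varphi_\pi^k|\le T^{-10}$ for all $k$ and $\pi$.
Let $W=\sum_k\E\ip{\widehat G^k}{z^k}$. Then
\begin{equation}\label{eq:budget-size}
 \E\max_kN(z^k)\lesssim\beta J,
\end{equation}
and every random $z\in\mathcal K$ satisfies
\begin{equation}\label{eq:budget-regret}
 \sum_k\E\ip{\widehat G^k}{z}\le W+CJ\,(W/\beta+T^{-3})\,\E N(z).
\end{equation}
\end{lemma}

\begin{proof}
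Whenever the bound $\rho$ prevents us from matching $z$, the logarithm of
$\rho$ increases to pay for the loss.

Convexity gives $N(z^k)\le\rho^k\le\rho^R$. Each of the $O(J)$ prices
contributes at most $\beta+RT^{-7}$ to $\E\rho^R$. This
proves~\eqref{eq:budget-size}. We also have $\log\rho^R\lesssim J$ always.

Fix $k$ and $\pi$, and put $r=\rho^{k-1}+\varphi_\pi^k/\pi$. Let $z'$ be $z$
multiplied by $\min\{1,r/N(z)\}$, so that $z'\in\mathcal K$ and $N(z')\le r$. If
$\ip{\widehat G^k}{z'}>\varphi_\pi^k$, then $z'$ would be feasible in step~1
with a value above the maximum. Hence
\[
 \ip{\widehat G^k}{z}\le\varphi_\pi^k+N(z)\frac{\varphi_\pi^k}r
 =\varphi_\pi^k+N(z)\,\pi\,\chi(\varphi_\pi^k/\pi),
 \qquad \chi(x)=\frac x{\rho^{k-1}+x}.
\]
Let $\pi_*$ be the largest price that receives positive weight in any round.
Average the last inequality with weights $\vartheta_\pi^k$. Since $\chi$ is
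concave,
\[
 \ip{\widehat G^k}{z}-\ip{\widehat G^k}{z^k}
 \le N(z)\,\pi_*\frac{\rho^k-\rho^{k-1}}{\rho^k}
 \le N(z)\,\pi_*\log\frac{\rho^k}{\rho^{k-1}} .
\]
The sum over $k$ is at most $CJ\pi_*N(z)$. If $\pi_*>T^{-3}$, then the budget of
$\pi_*/2$ was exhausted, so $W\ge\beta\pi_*/2-RT^{-10}$. In either case
$\pi_*\le2W/\beta+T^{-3}$, which proves~\eqref{eq:budget-regret}.
\end{proof}

\section{Polylogarithmically many rounds}\label{sec:rounds}

\subsection{The iteration}

We use the AdaHedge algorithm of de Rooij, van Erven, Gr\"unwald and
Koolen~\cite{REGK14}, a version of multiplicative weights that needs no advance
bound on its inputs. Given gain vectors $g^1,\ldots,g^{k-1}\in\R^m$, it
computes a probability vector $p^k$, deterministically and in polynomial time.
For every sequence of gains and $R\ge\log m$,
\begin{equation}\label{eq:hedge}
 \sum_{k\le R}\ip{p^k}{g^k}\ge\max_{1\le q\le m}\sum_{k\le R}g_q^k
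   -C\sqrt{R\log m}\,\max_{k\le R}\|g^k\|_\infty .
\end{equation}

We construct admissible families $z^1,\ldots,z^R$. Write $X_t^k=X_t(z^k)$ and
$a_t^k=a_t(z^k)$. Set
\[
 \Gamma=T^{10},\qquad \eta=\frac\delta{49J^2},\qquad f(x)=\log(1+e^x).
\]
Round $k$ begins by forming three kinds of weights from the earlier rounds.
\begin{enumerate}
\item[(a)] For each $t$, apply AdaHedge to the $n^2$ linear forms
$x\mapsto x_u/c_u-x_v/c_v$. The gain of a form in round $l<k$ is its value at
$X_t^l$. Let $\ell_t^k$ be the resulting mixture of forms. Then
$|\ell_t^k(x)|\le H(x)$.
\item[(b)] Apply AdaHedge to the $T$ times. The gain of time $t$ in round
$l<k$ is a number $h_t^l$ that estimates $\E\ell_t^l(X_t^l)$. Let $\lambda^k$
be the resulting probability vector.
\item[(c)] For each $t$ and $\sigma\in\{-1,1\}$ put
\[
 s_{t,\sigma}^{k-1}=-12J+\eta\sum_{l<k}(\sigma a_t^l-1+3\delta),\qquad
 \mu_{t,\sigma}^k=\Gamma f'(s_{t,\sigma}^{k-1})\in[0,\Gamma].
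\]
\end{enumerate}
The weights in (a) and (c) depend on the requests, while those in (b) do not.
Together they define the penalty
\begin{equation}\label{eq:penalty}
 p_k(z)=\sum_{t\le T}\Bigl(\lambda_t^k\,\ell_t^k(X_t(z))
   +\sum_{\sigma=\pm1}\mu_{t,\sigma}^k\bigl(\sigma a_t(z)-1+4\delta\bigr)\Bigr).
\end{equation}
For a fixed request sequence it is affine, say
$p_k(z)=p_k(0)-\sum_i\ip{g_i^k}{z_i}$. By~\eqref{eq:crude}, we have
$|p_k(z)|\le T^{14}$ whenever $\max_i\|z_i\|_\infty\le2$. Therefore
$\|g_i^k\|_1\le T^{14}$. For $i=(j,s)$ let
\[
 G_i^k=\E[g_i^k\mid e_1,\ldots,e_{s-1}].
\]
Every admissible family satisfies
\begin{equation}\label{eq:separable}
 \E p_k(z)=\E p_k(0)-\sum_i\E\ip{G_i^k}{z_i}.
\end{equation}
The pieces can thus respond separately. We obtain $z_i^k$ by the procedure of
Section~\ref{sec:budget}, applied to an estimate $\widehat G_i^k$ of $G_i^k$.

\subsection{Sampling and running time}\label{sec:sampling}

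To each round $k$ and each sequence of fewer than $T$ edges, attach an
independent list of $T^{100}$ uniformly random completions to length $T$.
Define $\widehat G_{j,s}^k$ as the average of $g_{j,s}^k$ over the list
attached to round $k$ and the prefix $e_1,\ldots,e_{s-1}$. The numbers
$\psi_\pi^k$ for each index, and the numbers $h_t^k$, are each an average over
$T^{100}$ further independent request sequences. Round all estimates down to
multiples of $T^{-40}$.

We call all of this randomness the \emph{seed}. It is independent of the actual
requests. Once the seed is fixed, each $z^k$ is an admissible family. The
expectations in Section~\ref{sec:budget} and
in~\eqref{eq:separable} are over the requests, with the seed fixed.

Conditional on the seed variables used before it, each estimate is a rounded
average of independent samples with the correct mean. Each sample coordinate
is at most $2T^{15}$ in absolute value. The expected error of an estimate is
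therefore at most $T^{-34}$, in the $\ell_1$ norm for vectors. Call the seed
\emph{good} if
\begin{equation}\label{eq:good}
 \E\|\widehat G_i^k-G_i^k\|_1\le T^{-10}\quad\text{for all }k,i,
\end{equation}
and all the numbers $\psi_\pi^k$ and $h_t^k$ have error at most $T^{-10}$.
These are at most $T^2$ conditions. By Markov's inequality, the seed is good
with probability at least $1-T^{-20}$.

The lists are drawn when first needed and then stored. To evaluate $z^k$ along
one request sequence, we evaluate the first $k-1$ rounds along $T^{O(1)}$
sequences and solve $T^{O(1)}$ linear programs. Each round multiplies the bit
length of their data by at most $T^{O(1)}$. The whole recursion, including the
numerical estimates, takes
\begin{equation}\label{eq:time}
 T^{O(R)}=\exp(O(\log^{31}n))
\end{equation}
operations. Evaluating $z_{j,s}^k$ uses only the first $s-1$ actual requests.

\subsection{The fractional rule}

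\begin{theorem}\label{thm:fractional}
There is a randomized fractional rule for $T$ requests that runs within the
time~\eqref{eq:time}, always has $|a_t|\le1-\delta$, and satisfies
\begin{equation}\label{eq:fractional}
 \E H(X_t)\le v_*+C\Delta/J^2,\qquad
 \E\exp\bigl(H(X_t)/T^{5/6}\bigr)\le C
\end{equation}
for every $t\le T$. Here the expectations include the seed.
\end{theorem}

\begin{proof}
We bound the total penalty from below by the cost of the average family, and
from above by the cost of $z^*$. Let $\bar z=R^{-1}\sum_kz^k$. This family is
admissible, and its states $\bar X_t$ and actions $\bar a_t$ are the averages
of $X_t^k$ and $a_t^k$. Fix a good seed and put $P_k=\E p_k$.

First consider the load terms. Equations~\eqref{eq:width}
and~\eqref{eq:budget-size} give, for every $t$,
\[
 \E\max_kH(X_t^k)\lesssim\Delta J^3+\beta J^2\lesssim\Delta J^{12}.
\]
In particular $|h_t^k|\lesssim\Delta J^{12}$. Apply~\eqref{eq:hedge} to the
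weights in (b), and then, for each request sequence, to those in (a). Since
$\sqrt{RJ}\,J^{12}\le R/J^2$, we obtain
\begin{align}
 \sum_k\sum_t\lambda_t^k\,\E\ell_t^k(X_t^k)
 &\ge\max_t\sum_k\E\ell_t^k(X_t^k)-CR\Delta/J^2\nonumber\\
 &\ge R\max_t\E H(\bar X_t)-CR\Delta/J^2 .\label{eq:load-terms}
\end{align}

Next consider the action terms, and omit the subscripts $t,\sigma$. The
function $f$ satisfies $0\le f''\le f'\le1$, so
$f(x+h)-f(x)\le f'(x)(h+h^2)$ for $|h|\le1$. Outside a rare event,
$|a_t^k|\le6J$ for all $t$ and $k$. The increment $h=s^k-s^{k-1}$ then has
$h^2\le\eta\delta$, and hence
\[
 \frac\Gamma\eta\bigl(f(s^k)-f(s^{k-1})\bigr)
 \le\mu^k(\sigma a_t^k-1+4\delta).
\]
On the rare event, both sides are at most $T^{13}$ in absolute value
by~\eqref{eq:crude}. We have $f(s^0)\le T^{-12}$. Since $\eta R\delta\ge12J$,
we also have $f(s^R)\ge\pos{s^R}\ge\eta R\pos{\sigma\bar a_t-1+2\delta}$. Sum
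over $k$, $t$ and $\sigma$, take expectations, and add~\eqref{eq:load-terms}.
The result is
\begin{equation}\label{eq:lower}
 \frac1R\sum_kP_k(z^k)\ge\max_t\E H(\bar X_t)
   +\Gamma\sum_t\E\pos{|\bar a_t|-1+2\delta}-\frac{C\Delta}{J^2}.
\end{equation}

For $z=0$ and $z=z^*$, the action terms in~\eqref{eq:penalty} are nonpositive
outside a rare event. Thus~\eqref{eq:reference} and
Proposition~\ref{prop:comparator} give
\begin{equation}\label{eq:two-penalties}
 P_k(0)\le C\Delta J^3,\qquad P_k(z^*)\le v_*+C\Delta/J^2 .
\end{equation}
Let $W_i$ be the total gain of piece $i$, as in Lemma~\ref{lem:budget}.
By~\eqref{eq:good}, replacing $G_i^k$ with $\widehat G_i^k$
in~\eqref{eq:separable} causes a total error less than one over all rounds.
Equations~\eqref{eq:lower} and~\eqref{eq:two-penalties} then imply
\[
 \sum_iW_i\le1+\sum_k\bigl(P_k(0)-P_k(z^k)\bigr)\lesssim R\Delta J^3 .
\]
Apply~\eqref{eq:budget-regret} to each $z_i^*$ and sum over the $(J+1)T$
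indices. Using $\E N_i(z_i^*)\lesssim\Delta J^4$ and $\beta=\Delta J^{10}$, we
get
\[
 \sum_kP_k(z^k)-\sum_kP_k(z^*)
 \le2+C\Delta J^5\Bigl(\frac{R\Delta J^3}\beta+\frac{J+1}{T^2}\Bigr)
 \lesssim\frac{R\Delta}{J^2}.
\]
Combining this with~\eqref{eq:lower} and~\eqref{eq:two-penalties} proves
\begin{equation}\label{eq:converged}
 \max_t\E H(\bar X_t)+\Gamma\sum_t\E\pos{|\bar a_t|-1+2\delta}
 \le v_*+C\Delta/J^2 .
\end{equation}

The rule plays $\bar a_t$ until the first step at which $|\bar a_t|>1-\delta$
or $H(X_{t-1})>T^{5/6}$. From that step on it plays zero. For a good seed,
\eqref{eq:converged} bounds the probability of the first condition by
$C\Delta J^4/(\Gamma\delta)\le T^{-9}$. The second condition is rare,
by~\eqref{eq:width} and $N_i(\bar z_i)\le T^{4/5}$. Including bad seeds, the
rule switches with probability at most $T^{-8}$. Every fractional rule has
$H(X_t)\le\Delta T$, so the first bound in~\eqref{eq:fractional} follows.

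Up to the switch, $H(X_t)\le T^{5/6}+\Delta$. After the switching step the
state changes by a sum of at most $T$ independent centered vectors with
entries in $[-1,1]$. Hoeffding's inequality and $\Delta\sqrt{TJ}\le T^{5/6}$
give the second bound.
\end{proof}

\section{Integral strategies for all times}\label{sec:integral}

\subsection{Online rounding}

We use the following theorem of Kulkarni, Reis and Rothvoss~\cite{KRR24}, in
the efficient form due to Aden-Ali~\cite{AA26}. There is a randomized online
algorithm, taking $O(n)$ time per vector, that assigns signs to any fixed
sequence of $T$ vectors in the Euclidean unit ball of $\R^n$. Every signed
prefix sum $S$ satisfies $\E e^{\ip xS}\le e^{C\|x\|_2^2}$ for all $x\in\R^n$.

\begin{lemma}\label{lem:rounding}
For any fixed sequence of edges $e_t$ and actions $a_t\in[-1,1]$, $t\le T$,
one can choose signs $\sigma_t$ online in polynomial time so that the errors
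$Z_t=\sum_{s\le t}(\sigma_s-a_s)b_{e_s}$ satisfy
\[
 \Pr\{\|Z_t\|_\infty>C(\sqrt{\log n}+x)\}\le e^{-x^2}\qquad(x\ge0).
\]
\end{lemma}

\begin{proof}
We round one binary digit at a time, following Lov\'asz, Spencer and
Vesztergombi~\cite{LSV86}. First move $a_t$ toward zero to a multiple of
$2^{-J}$. These changes contribute at most one to each coordinate of $Z_t$.
Run independent copies $J,J-1,\ldots,0$ of the balancing algorithm, in this
order at each step. Copy $j\ge1$ receives $b_{e_t}$ if the current value is an
odd multiple of $2^{-j}$, and its sign times $2^{-j}$ is then added to the
value. The value stays in $[-1,1]$. Copy $0$ does the same if the value is
zero. A copy that is not used receives the zero vector. The final value is a
sign $\sigma_t$.

The input of each copy is independent of its own randomness. Each coordinate
of its prefix sum is therefore subgaussian with an absolute constant. The same
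holds for the sum of these prefix sums with weights $2^{-j}$, by the triangle
inequality for the subgaussian norm. A union bound over vertices finishes the
proof.
\end{proof}

\subsection{Epochs and the main theorem}

Restarting the fractional rule leaves an imbalance behind. We remove it with
the capacity $\delta$ that the rule does not use. Random restart times make it
unlikely that this removal is in progress at any specified time.

\begin{theorem}\label{thm:main}
Let $G$ be a connected simple graph on $n$ vertices, with $n$ sufficiently
large. Use independent uniform edge requests and degree-proportional
capacities. There is a randomized online integral strategy that uses
$\exp(O(\log^{31}n))$ operations per ball and, starting empty, satisfies
\begin{equation}\label{eq:main}
 \sup_{t\ge0}\E H(L_t)\le\OPT
   +C\left(\frac{\sqrt{\log n}}{\cmin}+\frac{\dd}{\kappa\log^2n}\right).
\end{equation}
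Within the same time bound, one can estimate $\OPT$ with an additive error of
the same order, with probability at least $1-1/n$.
\end{theorem}

\begin{proof}
We record the imbalance left by each epoch as a debt on the edges of a
spanning tree. Divide time into epochs whose lengths are independent and
uniform in $\{T/2+1,\ldots,T\}$. In each epoch, run a fresh copy of the rule of
Theorem~\ref{thm:fractional}, with state $X$ starting at zero. Run also a fresh
copy of the rounding of Lemma~\ref{lem:rounding}, with error $Z$.

Fix a spanning tree. Each edge $e$ has an account $\alpha(e)$, initially zero.
When $e$ is requested and the rule proposes $a$, let $\zeta$ be the point of
$[-\delta,\delta]$ nearest to $\alpha(e)$. Subtract $\zeta$ from $\alpha(e)$,
round the action $a-\zeta\in[-1,1]$, and place the ball according to the
resulting sign. At the end of an epoch, write the zero-sum vector $X+Z$ as
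$\sum_eq(e)b_e$, with $q$ supported on the tree, and add $q$ to the accounts.
At all times,
\begin{equation}\label{eq:invariant}
 L_t-\frac tn\,c=X+Z+\sum_e\alpha(e)b_e .
\end{equation}

Condition on the epoch lengths. The input to the current rounding is
independent of that rounding's randomness. Put $\bar v=\max_{s\le T}\E H(X_s)$
for the rule of Theorem~\ref{thm:fractional}. Then at every time
\begin{equation}\label{eq:current}
 \E H(X+Z)\le\bar v+C\sqrt{\log n}/\cmin .
\end{equation}

It remains to bound the accounts. Let $F_r=\|q\|_\infty$ if an epoch ends at
time $r$, and $F_r=0$ otherwise. Removing a tree edge $e$ separates off a set
$S$ with $|q(e)|=2|(X+Z)(S)|$. Hence
\[
 F_r\le\|X+Z\|_1\le n\bigl(H(X)+\|Z\|_c\bigr).
\]
An epoch ending at $r$ begins in a window of $T/2$ times. That window contains
at most one beginning, and the required length has probability $2/T$. Since
$\bar v\lesssim\Delta J^4$, it follows that $\E F_r\le n^3/T$. Put
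$A=4nT^{5/6}$. Given the lengths and all earlier epochs,
\eqref{eq:fractional}, Lemma~\ref{lem:rounding} and Cauchy--Schwarz give
$\E e^{2F_r/A}\le C$.

Fix $t$ and a tree edge $e$. Let $\Phi_l=F_{t-l}+\cdots+F_t$, and let $\nu_l$
count the requests for $e$ in the last $l$ steps. Iterating
$|\alpha_r(e)|\le\pos{|\alpha_{r-1}(e)|-\delta\1_{\{e_r=e\}}}+F_r$ gives
\[
 |\alpha_t(e)|\le\max_{0\le l<t}\pos{\Phi_l-\delta\nu_l}
 \le\Phi_{l_0}+\sum_{l_0<l<t}\pos{\Phi_l-\delta\nu_l},
 \qquad l_0=T^{9/10}.
\]
We have $\E\Phi_{l_0}\le2n^3T^{-1/10}\le2n^{-7}$. At most $1+2l/T$ epochs end
in $[t-l,t]$. Using $\pos x\le Ae^{x/A}$ and Cauchy--Schwarz,
\[
 \E\pos{\Phi_l-\delta\nu_l}
 \le A\bigl(\E e^{2\Phi_l/A}\bigr)^{1/2}
       \bigl(\E e^{-2\delta\nu_l/A}\bigr)^{1/2}
 \le A\,C^{1+2l/T}\exp\!\left(-\frac{\delta l}{2MA}\right).
\]
The choice $T\ge n^{100}$ gives $\delta/(2MA)\ge n^3/l_0$. The sum over
$l>l_0$ is therefore at most $n^{-7}$. Since $H(b_e)\le\Delta$ and only $n-1$
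accounts are used, the last term of~\eqref{eq:invariant} has expected $H$ at
most $3n^{-5}$. Together with~\eqref{eq:current}, this proves
\begin{equation}\label{eq:sandwich}
 \OPT\le\sup_t\E H(L_t)\le\bar v+C\sqrt{\log n}/\cmin .
\end{equation}
Theorem~\ref{thm:fractional} gives $\bar v\le\OPT+C\Delta/J^2$, and
\eqref{eq:main} follows.

These inequalities also show that $\bar v$ approximates $\OPT$ with the stated
error. The fractional rule has $H(X_s)\le\Delta T$. Thus polynomially many
independent runs estimate $\bar v$ to within one, with probability at least
$1-1/n$.
\end{proof}

\begin{corollary}\label{cor:regular}
On every connected regular graph, and on every tree with degree-proportional
capacities, the strategy of Theorem~\ref{thm:main} satisfies
\[
 \sup_{t\ge0}\E H(L_t)\le\left(1+\frac C{\sqrt{\log n}}\right)\OPT .
\]
For these graphs, $\OPT$ can be computed within a factor
$1+O(1/\sqrt{\log n})$ in randomized quasi-polynomial time.
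\end{corollary}

\begin{proof}
We compare the error in~\eqref{eq:main} with known lower bounds. A regular
graph has $\cmin=1$ and satisfies~\eqref{eq:bf-lower}. A tree has
$\cmin>1/2$ and $\dd/\kappa<2$, and it satisfies $\OPT\ge(\log n)/600$
by~\cite[Corollary~6.5]{Oke26b}.
\end{proof}

\begin{remark}
In the proof of Lemma~\ref{lem:tail}, $\OPT$ is used only as an upper bound on
the optimum over fractional rules with horizon $T$. The argument therefore
shows that this fractional optimum also agrees with $\OPT$ up to the error
in~\eqref{eq:main}. On regular graphs, the indivisibility of balls and the
requests after step $T=O(n^{100})$ affect the optimal gap only in lower order.
\end{remark}

\section{Open problems}

Can the ratio $1+o(1)$, or any constant ratio, be achieved with polynomial time
per ball? Everything in our strategy is polynomial except the depth of the
simulation. A compact description of the conditional expectations $G_i^k$
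would remove that obstacle.

Theorem~\ref{thm:main} evaluates $\OPT$ by an algorithm. It would be useful to
have a combinatorial expression that gives its order on every graph.

Finally, Lemma~\ref{lem:reference} and Proposition~\ref{prop:comparator} rely
on the fact that splitting each ball evenly is correct on average. This fails
for the heterogeneous capacities of~\cite[Section~7]{Oke26b}. We do not know
whether the online optimum can be approximated as closely in that setting.

\end{document}
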